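\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Coordinate finite type Gauss maps]{Hypersurfaces with coordinate finite type Gauss map in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the hypersurfaces of $\R^{n+1}$ whose Gauss map satisfies $\Delta N=LN$ for a constant matrix $L$. They are exactly the hypersurfaces with constant mean curvature and constant scalar curvature. The result is local and holds for every dimension and every matrix. In particular, the only such surfaces in $\R^3$ are open parts of planes, spheres and circular cylinders, and the only compact examples in any dimension are the round spheres.
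\end{abstract}
\maketitle

\section{Introduction}

The study of submanifolds through the spectral behaviour of their Gauss map was begun by B-Y.~Chen and P.~Piccinni in \cite{CP}. For a hypersurface of $\R^{n+1}$ with Gauss map $N$, the simplest condition of this kind is $\Delta N=\lambda N$, $\lambda\in\R$. It holds precisely when the mean curvature and the scalar curvature are constant (see \cite{CP,Kim}).

In \cite{DPV}, F.~Dillen, J.~Pas and L.~Verstraelen replaced the eigenvalue by a matrix and considered the equation
\begin{equation}\label{eq:main}
\Delta N=LN,\qquad L\in\R^{(n+1)\times(n+1)}.
\end{equation}
A Gauss map with this property is said to be of {\it coordinate finite type}. They proved that planes, spheres and circular cylinders are the only surfaces of revolution satisfying \eqref{eq:main}, and their work raised the following

\smallskip
\noindent{\bf Problem:} {\it Determine the Euclidean surfaces, and more generally hypersurfaces, with coordinate finite type Gauss map.}
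\smallskip

For the position vector the analogous problem has long been solved: a hypersurface with $\Delta x=Lx+x_0$ is minimal or an open part of a sphere or of a spherical cylinder \cite{CPe,HV}. For the Gauss map, the results we know of concern special families, such as ruled surfaces \cite{BB}, helicoidal surfaces \cite{BV}, tubes \cite{AAHA} and quadrics \cite{AA,Kim2}.

In this paper we prove that the matrix never produces new examples: {\it every hypersurface satisfying \eqref{eq:main} has constant mean curvature and constant scalar curvature} (Theorem \ref{th:main}). We make no assumption on $n$, on $L$, on the principal curvatures, or on completeness.

The paper has the following structure. The preliminary section splits \eqref{eq:main} into tangent and normal parts. In the third section we reduce the problem to hypersurfaces with nowhere zero Gauss--Kronecker curvature.

In the fourth section the Codazzi equation yields an overdetermined system of ordinary differential equations along a distinguished direction. Incompatible systems of this kind are a known way of proving that the mean curvature is constant, used for biharmonic hypersurfaces in \cite{Dim} and \cite{BMO}. Our system has arbitrarily many unknowns, and we exclude it by letting the complexified Gauss map tend to an isotropic direction. This settles the case of symmetric $L$.

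The fifth section treats surfaces, and matrices which are scalar on the complement of a plane. The sixth section excludes all other matrices by means of two linear equations for the mean curvature.

The last section contains the main theorem and the resulting classifications. Whether constant mean and scalar curvature force a generalized cylinder in all dimensions is a separate open question, which we do not settle.

\section{Preliminaries}

\subsection{The tangent and normal equations}

Let $x:M^n\to\R^{n+1}$ be a smooth, connected, oriented hypersurface with Gauss map $N$, shape operator $A=-dN$ and $h=\trace A$. We identify tangent spaces with $N^\perp$, denote the tangent part of a vector by $\top$ and the transpose by $*$, and put $(u\otimes v)y=\la v,y\ra u$. With $\Delta=-\operatorname{div}\grad$ one has (see \cite{CP})
$$
\Delta x=-hN,\qquad \Delta N=|A|^2N+\grad h .
$$
Write $L=\Lambda+K$, with $\Lambda$ symmetric and $K$ skew-symmetric, and set
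$$
\sigma=\la LN,N\ra,\quad a=(LN)^\top,\quad b=(L^*N)^\top,\quad Ty=(Ly)^\top\ \ (y\perp N).
$$
Then \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:system}
\grad h=a,\qquad \trace A^2=\sigma .
\end{equation}
As $L$ is constant, the Gauss and Weingarten formulas give
\begin{equation}\label{eq:der}
\begin{array}{ll}
\nabla_za=(\sigma-T)Az,\qquad& z(\sigma)=-\la Az,a+b\ra,\\[2pt]
\nabla_zb=(\sigma-T^*)Az,& \nabla_zT=a\otimes Az+Az\otimes b .
\end{array}
\end{equation}
Since $\nabla a=\Hess h$ is symmetric, we obtain
\begin{equation}\label{eq:comm}
TA=AT^* .
\end{equation}

\begin{definition}
A hypersurface satisfying \eqref{eq:main} is called exceptional if $a$ vanishes nowhere. It is called nondegenerate if $\det A$ vanishes nowhere.
\end{definition}

Our aim is to show that exceptional hypersurfaces do not exist. Both properties pass to open subsets, so we shall shrink $M$ whenever convenient.

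\begin{lemma}\label{lem:curve}
There are no exceptional curves.
\end{lemma}

\begin{proof}
For $n=1$ we have $h^2=\sigma$ and $h\ne0$ after shrinking. Differentiating gives $3a+b=0$. Write $L=\Lambda+kJ$, where $J$ is the rotation by $\pi/2$, and put $u=\la\Lambda N,JN\ra$. Then $4u+2k=0$ on an arc of the unit circle. As $u$ is a trigonometric polynomial without constant term, $u=0$ and $k=0$. Hence $a=0$.
\end{proof}

\subsection{Nondegenerate hypersurfaces}

A nondegenerate hypersurface will be identified locally, through $N$, with an open set $U\subset\Sp^n$. Let $D$ denote the connection and the gradient of $\Sp^n$, and let $R=A^{-1}=-dx$. Then $R$ is a Codazzi tensor on $U$, and the equations above read
\begin{equation}\label{eq:sphere}
Dh=-Ra,\qquad \trace R^{-1}=h,\qquad \trace R^{-2}=\sigma,\qquad RT=T^*R,
\end{equation}
\begin{equation}\label{eq:dersphere}
D_za=(T-\sigma)z,\qquad D\sigma=a+b,\qquad D_zT=-a\otimes z-z\otimes b .
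\end{equation}
In the exceptional case $Dh$ vanishes nowhere.

\subsection{The Gauss parametrization}

For degenerate hypersurfaces we use the following description.

\begin{theorem}\cite{DG}.\label{th:DG}
Assume that $A$ has constant rank $r$, $0<r<n$. Locally, the image of $N$ is a submanifold $\Sigma^r\subset\Sp^n$, the support function $\gamma=\la x,N\ra$ is a function on $\Sigma$, and $M$ is parametrized on an open subset of the normal bundle $\nu$ of $\Sigma$ in $\Sp^n$ by
$$
x(N,\zeta)=\gamma N+\grad^\Sigma\gamma+\zeta .
$$
The operator $A$ vanishes on $\nu_N$ and equals $R_\zeta^{-1}$ on $T_N\Sigma$, where
$R_\zeta=B_\zeta-\Hess^\Sigma\gamma-\gamma I$ and $B_\zeta$ is the shape operator of $\Sigma$.
\end{theorem}

\section{The reduction to nondegenerate hypersurfaces}

We first show that a degenerate exceptional hypersurface gives rise to a nondegenerate one, by moving to infinity along its rulings.

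\begin{proposition}\label{prop:red}
If $\R^{n+1}$ contains an exceptional hypersurface, then $\R^{d+1}$ contains a nondegenerate exceptional hypersurface for some $d$ with $1\le d\le n$.
\end{proposition}

\begin{proof}
We may assume that $A$ has constant rank $r<n$. Here $r>0$, since otherwise $h=0$ and $a=0$. We use Theorem \ref{th:DG}. Fix $N\in\Sigma$. By \eqref{eq:system}, for $\zeta$ in an open subset of $\nu_N$,
$$
\trace R_\zeta^{-2}=\sigma,\qquad \trace R_\zeta^{-1}=\mathrm{const}+\la a,\zeta\ra .
$$
These are rational identities in $\zeta$, so they hold whenever $R_\zeta$ is invertible. The first gives $|R_\zeta z|\ge|z|/\sqrt\sigma$ for a dense set of $\zeta$, hence for all $\zeta$. Thus every $R_\zeta$ is invertible, with uniformly bounded inverse. The second identity then forces $a\perp\nu_N$. Therefore $a$ is tangent to $\Sigma$ and $h$ is a function on $\Sigma$. The equation $dh=\la a,dx\ra$ becomes $\grad^\Sigma h=-R_\zeta a$. Its left side does not depend on $\zeta$, so $B_\zeta a=0$ for all $\zeta$.

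Choose $(N_0,\zeta_0)\in\nu$ at which $B_\zeta$ has maximal rank, and put $d=\dim\ker B_{\zeta_0}\ge1$. Near this point the map $(N,\zeta)\mapsto\zeta\in\R^{n+1}$ has constant rank, and the orthogonal complement of the image of its differential is $E=\R N\oplus\ker B_\zeta$. This is the normal space of the image of the map, so it is constant along each fibre. The fibre through $(N_0,\zeta_0)$ is $d$-dimensional. Hence it projects onto an open subset $F\subset\Sigma$ of the great sphere $E\cap\Sp^n$, and $T_NF=\ker B_{\zeta_0}$ for all $N\in F$.

Let $R_\infty$ be the compression of $R_0$ to $TF$. As $F$ is totally geodesic, $R_\infty=-\Hess^F\gamma-\gamma I$. For $s\to\infty$, the $TF$-block of $(R_0+sB_{\zeta_0})^{-1}$ is $(R_\infty+O(1/s))^{-1}$. It is bounded, so $R_\infty$ is invertible and
$(R_0+sB_{\zeta_0})^{-1}\to R_\infty^{-1}\oplus0$. Since $a$ is tangent to $F$, we get on $F$
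$$
\trace R_\infty^{-1}=h,\qquad\trace R_\infty^{-2}=\sigma,\qquad \grad^Fh=-R_\infty a .
$$
Moreover $LN=\sigma N+a\in E$ for $N\in F$, so $L$ preserves $E$. Thus $\gamma N+\grad^F\gamma$ is a nondegenerate exceptional hypersurface of $E$, with matrix $L|_E$.
\end{proof}

\section{Hypersurfaces with symmetric matrix}

We begin with the system that will appear in the limit.

\begin{lemma}\label{lem:ode}
Let $\kappa,\kappa_2,\ldots,\kappa_n$ be holomorphic near $0\in\C$, and put $S=\kappa^2+\sum\kappa_i^2$. If
$$
\dot\kappa_i=\kappa\kappa_i-\kappa_i^2,\qquad
\dot\kappa=-\kappa\Big(\kappa+\sum\kappa_i\Big),\qquad \dot S=2\kappa S,
$$
then all these functions vanish.
\end{lemma}

\begin{proof}
Substituting the first two equations in the third, we find
\begin{equation}\label{eq:cubic}
2\kappa^3+\kappa^2\sum\kappa_i+\sum\kappa_i^3=0 .
\end{equation}
If all $\kappa_i$ vanish, so does $\kappa$. Otherwise, discard those that vanish identically and define $y,X$ by $\dot y=\kappa y$, $\dot X=y$, $y(0)=1$, $X(0)=0$. The derivative of $y/\kappa_i$ is $y$, so $\kappa_i=y/(X-c_i)$ with constants $c_i$. As a function of $X$, the quotient $\varphi=\kappa/y$ satisfies
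$$
2\varphi^3+\varphi^2\sum\frac1{X-c_i}+\sum\frac1{(X-c_i)^3}=0,\qquad
\frac{d\varphi}{dX}=-2\varphi^2-\varphi\sum\frac1{X-c_i}.
$$
Thus $\varphi$ is algebraic, and we may continue it towards one of the $c_i$, say $c$, occurring $m\ge1$ times. By the first equation, $(X-c)\varphi$ tends to a root $\alpha$ of $2\alpha^3+m\alpha^2+m=0$, and $\alpha\ne0$. Inserting the Puiseux expansion of $\varphi$ in the second equation gives $2\alpha+m=1$. Hence $\alpha$ is real and $\alpha^2+m=0$, which is impossible.
\end{proof}

A {\it datum} is a tuple $(T,a,b,\sigma,A)$ consisting of two complex $n\times n$ matrices $T,A$, two vectors $a,b\in\C^n$ and a number $\sigma$. The scalar product is extended bilinearly. A point of a hypersurface satisfying \eqref{eq:main}, together with an orthonormal tangent basis $e_1,\ldots,e_n$, defines a real datum.

\begin{proposition}\label{prop:limit}
Let $\mathcal S$ be a set of data coming from a hypersurface which satisfies \eqref{eq:main}. Assume that the block $(A_{ij})_{i,j\ge2}$ is diagonal for all of them. Let $Z_0$ be the complex Zariski closure of the set of the corresponding tuples $(T,a,b,\sigma)$. Then $Z_0$ contains no sequence along which $\sigma\neq0$ and
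\begin{equation}\label{eq:asym}
T/\sigma\to-e_1\otimes e_1,\qquad a/\sigma\to ie_1,\qquad b/\sigma\to ie_1 .
\end{equation}
\end{proposition}

\begin{proof}
Call an eigenvalue $t\in\C$ of $T$ {\it admissible} if it is simple and there are vectors $w,v$ with
$$
Tw=tw,\quad T^*v=tv,\quad\la b,w\ra=\la a,v\ra=1,\quad\la w,w\ra\ne0 .
$$
On the hypersurface an admissible eigenvalue extends smoothly to a neighbourhood, and \eqref{eq:comm} gives $Av=\kappa w$ with $\kappa=\la Av,v\ra/\la v,w\ra$. Put $\cD=-\nabla_v$. From \eqref{eq:der},
\begin{equation}\label{eq:D1}
\begin{array}{ll}
\cD T=-\kappa(a\otimes w+w\otimes b),\qquad&\cD a=\kappa(t-\sigma)w,\\[2pt]
\cD\sigma=\kappa(\la a,w\ra+1),&\cD b=\kappa(T^*-\sigma)w .
\end{array}
\end{equation}
Differentiate \eqref{eq:comm} along $z$, apply the result to $v$, and use the Codazzi equation $(\nabla_zA)v=(\nabla_vA)z$. Together with $v(h)=\la a,v\ra=1$, this gives for $Y=\cD A$
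\begin{equation}\label{eq:D2}
(t-T)Y=W:=A^2-\kappa A-\kappa\,a\otimes Aw+\kappa\,Ab\otimes w,\qquad\trace Y=-\varepsilon,
\end{equation}
where $\varepsilon=1$. These equations determine the symmetric matrix $Y$. Indeed, if $Q$ is the spectral projection of $T$ at $t$ and $G=(t-T)^{-1}(I-Q)$ is the reduced resolvent, then
\begin{equation}\label{eq:D3}
Y=GW+Q(GW)^*+c\,w\otimes w,
\end{equation}
and $c$ is fixed by the trace.

Now regard $\varepsilon$ as a variable with $\cD\varepsilon=0$. Formulas \eqref{eq:D1} and \eqref{eq:D3} define a vector field $\cD$, with regular coefficients, on the variety of all triples consisting of a datum, an admissible eigenvalue and a number $\varepsilon$. Let $F=\trace A^2-\varepsilon\sigma$, and let $\mathcal Z$ be the closed set where $\cD^jF=0$ for all $j\ge0$. These functions are $O(n,\C)$-invariant, so by \eqref{eq:system} the set $\mathcal Z$ contains all triples with datum in $\mathcal S$ and $\varepsilon=1$. It is also preserved by the rescalings
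\begin{equation}\label{eq:scale}
(T,a,b,\sigma,t)\mapsto s^{-1}(T,a,b,\sigma,t),\qquad A\mapsto A/\mu,\qquad\varepsilon\mapsto\varepsilon s/\mu^2,
\end{equation}
which multiply $\cD$ and $F$ by non-zero constants.

Let $Z$ be the Zariski closure of $\mathcal S$. The map forgetting the admissible eigenvalue is \'etale, hence open, so the triples over $\mathcal S$ are Zariski dense among those over $Z$. Therefore $\mathcal Z$ contains all triples with datum in $Z$ and $\varepsilon=1$. The projection of $Z$ to $Z_0$ is constructible and Zariski dense, hence dense in the usual topology. So, if the statement fails, there is a sequence in $Z$ satisfying \eqref{eq:asym}. Its terms eventually have an admissible eigenvalue $t$ with $t/\sigma\to-1$.

Apply \eqref{eq:scale} with $s=\sigma$ and $\mu=\max|A_{ij}|$. As $\sigma=\trace A^2$ on $Z$, we have $\mu>0$ and the new $\varepsilon$ is bounded. A subsequence converges to a point of $\mathcal Z$ at which $A\ne0$ and
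$$
T=-\sigma\,e_1\otimes e_1,\qquad t=-\sigma,\qquad a=b=i\sigma e_1,
$$
with $\sigma=1$. By \eqref{eq:comm} and the hypothesis on $\mathcal S$, the limit $A$ is diagonal, $A=\mathrm{diag}(\kappa,\kappa_2,\ldots,\kappa_n)$. Points of this form have $v=w=e_1/(i\sigma)$ and $W=A^2-\kappa A$. The field $\sigma\cD$ is tangent to the set of such points, and its flow there is
$$
\dot\sigma=2\kappa\sigma,\qquad\dot\kappa_i=\kappa\kappa_i-\kappa_i^2,\qquad
\dot\kappa=-\varepsilon\sigma-\sum\dot\kappa_i .
$$
Along the orbit of our limit point $F$ vanishes, that is, $S=\varepsilon\sigma$. This gives $\dot S=2\kappa S$ and $\dot\kappa=-\kappa(\kappa+\sum\kappa_i)$. Lemma \ref{lem:ode} yields $A=0$, a contradiction.
\end{proof}

\begin{theorem}\label{th:sym}
There is no nondegenerate exceptional hypersurface with $K=0$.
\end{theorem}

\begin{proof}
Let $\lambda_0<\cdots<\lambda_r$ be the distinct eigenvalues of $L$. As $a\ne0$, we have $r\ge1$. We may assume that the components $N_l$ of $N$ in the eigenspaces are all non-zero on $U$. They span an $L$-invariant space $E_N$ containing $N$ and $a$. On $E_N^\perp$ the eigenvalues of $T$ are among the $\lambda_l$. On $E_N\cap N^\perp$ they are the roots $t_1,\ldots,t_r$ of $\sum|N_l|^2/(\lambda_l-t)$, which strictly interlace the $\lambda_l$. The relations
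$$
|N_l|^2=\frac{\prod_i(\lambda_l-t_i)}{\prod_{j\ne l}(\lambda_l-\lambda_j)}
$$
show that $(t_1,\ldots,t_r)$ fills an open subset of $\R^r$.

By \eqref{eq:comm}, $A$ commutes with $T$. Let $\mathcal S$ be given by all orthonormal bases that diagonalize both, with $Te_i=t_ie_i$ for $i\le r$ and the remaining eigenvalues in a fixed order. Then $a=b=\sum_{i\le r}a_ie_i$. The trace and the characteristic polynomial of $L|_{E_N}$, computed in the basis $e_1,\ldots,e_r,N$, give
$$
\sigma=\sum\lambda_l-\sum t_i,\qquad
a_i^2=-\frac{\prod_l(t_i-\lambda_l)}{\prod_{j\ne i}(t_i-t_j)} .
$$
All signs of the $a_i$ occur, so $Z_0$ contains all complex solutions of these equations with distinct $t_i$. Fix $t_2,\ldots,t_r$ and let $t_1\to\infty$. Then $t_1/\sigma\to-1$, $a_1^2/\sigma^2\to-1$ and $a_i\to0$ for $i>1$. This contradicts Proposition \ref{prop:limit}.
\end{proof}

\section{Surfaces and matrices scalar off a plane}

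Given a plane $P\subset\R^{n+1}$, we write $N=\xi+\eta$ with $\xi\in P$ and $\eta\in P^\perp$, and we shrink $U$ so that $\xi$ and $\eta$ are non-zero.

\begin{theorem}\label{th:plane}
There is no nondegenerate exceptional hypersurface with $K\ne0$ such that either $n=2$, or $n\ge3$ and $L=L_P\oplus\lambda I$ with respect to a splitting $P\oplus P^\perp$.
\end{theorem}

\begin{proof}
Suppose first that $n\ge3$ and $L_P-\lambda I$ is singular. Then $L=\lambda I+\alpha\otimes\beta$ with $\alpha,\beta$ linearly independent. Denote scalar products with $\alpha,\beta$ by subscripts. By \eqref{eq:system}, $dh=N_\beta\,dx_\alpha$. So locally $h$ and $N_\beta=\psi(x_\alpha)$ are functions of $x_\alpha$. We may assume that $N_\alpha,N_\beta$ are independent on $U$. Then $\psi'\ne0$ and $x_\alpha,N_\alpha$ are independent. The $\beta$-component of \eqref{eq:main} reads
$$
-\psi''(|\alpha|^2-N_\alpha^2)-\psi'hN_\alpha=(\lambda+\la\alpha,\beta\ra)\psi .
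$$
The coefficient of $N_\alpha$ must vanish. Hence $h=0$ and $a=0$, a contradiction.

In the remaining cases, put $\Pi=N^\perp$ and $L_0=L$ if $n=2$. If $n\ge3$, put $\Pi=N^\perp\cap(P\oplus\R\eta)$ and let $L_0=L_P\oplus\lambda$ be the $3\times3$ matrix of $L$ on $P\oplus\R\eta$. Then $a,b\in\Pi$ and $T=T_\Pi\oplus\lambda I$ on $\Pi\oplus\Pi^\perp$. For $n\geq3$ we have $\det(T_\Pi-\lambda I)=|\eta|^2\det(L_P-\lambda I)\ne0$. By \eqref{eq:comm}, $A$ therefore preserves $\Pi$ and $\Pi^\perp$.

Assume that $\Lambda$ is not scalar. Let $\mathcal S$ be given by all bases in which $e_1,e_2$ span $\Pi$ and $e_3,\ldots,e_n$ are principal directions. The entries of $T_\Pi,a,b,\sigma$ are those of $L_0$ in the basis $(e_1,e_2,N)$, which runs through an open subset of $O(3)$ meeting both components. Hence $Z_0$ contains the tuples given by all complex orthonormal bases of $\C^3$. Choose isotropic vectors $u,u'\in\C^3$ with $\la L_0u,u\ra\ne0$ and $\la u,u'\ra=1/2$. Take
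$$
N=su+u'/s,\qquad e_1=i(su-u'/s),
$$
and a fixed unit vector $e_2\perp u,u'$. As $s\to\infty$ we obtain \eqref{eq:asym}, contradicting Proposition \ref{prop:limit}.

Finally let $\Lambda=\lambda I$, so that $K$ is $k\neq0$ times the rotation by $\pi/2$ in a plane $P$. Then $T_\Pi-\lambda I$ is a non-zero skew operator, and \eqref{eq:comm} shows that $A|_\Pi$ is trace free. For $n=2$ this gives $h=0$, a contradiction.

For $n\ge3$, restrict to the great sphere $\Sp^2\subset P\oplus\R\eta_0$ through a point $\xi_0+\eta_0\in U$. Its tangent bundle is $\Pi$. Let $\varrho=|\eta|$, which is a linear coordinate on this sphere. Since $R$ is a Codazzi tensor and the Hessian of $\varrho$ on $\Sp^2$ is $-\varrho I$, we have locally $R(D\varrho)=D\phi$ for a function $\phi$. Let $z\in\Pi$ and let $y,y'$ be constant vectors orthogonal to $P\oplus\R\eta_0$. The leaves of $\Pi^\perp$ are round spheres with mean curvature vector $-D\varrho/\varrho$, so the Codazzi equation gives
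$$
z\la Ry,y'\ra=\la(D_yR)z,y'\ra=-\frac{z(\varrho)}{\varrho}\la Ry,y'\ra+\frac{z(\phi)}{\varrho}\la y,y'\ra .
$$
Thus $\varrho R|_{\Pi^\perp}-\phi I$ is constant along $\Sp^2$, and $h=\varrho\sum(\phi+c_j)^{-1}$ with constants $c_j$.

Let $j$ be the rotation by $\pi/2$ in $\Pi$. Then $a=\pm kj(D\varrho)$ and $R$ anticommutes with $j$. Hence $Dh=\pm kj(D\phi)$, so $(k\phi,h)$ are isothermal coordinates on $\Sp^2$. Where $h\neq0$ we have $\varrho=h\chi(k\phi)$ with $\chi\ne0$. The function $\artanh\varrho$ is harmonic on $\Sp^2$, which in these coordinates means
$$
(1-h^2\chi^2)h\chi''+2h\chi(\chi^2+h^2\chi'^2)=0 .
$$
The coefficients of $h$ and $h^3$ give $\chi''=-2\chi^3$ and then $\chi(\chi^4+\chi'^2)=0$. This is impossible.
\end{proof}

\section{Hypersurfaces with non-symmetric matrix}

Throughout this section $U\subset\Sp^n$ is a nondegenerate exceptional hypersurface with $n\ge3$ and $K\ne0$. We put $\omega(y,z)=\la Ky,z\ra$ and identify vectors with $1$-forms.

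\begin{lemma}\label{lem:linear}
On $U$ we have $\omega\wedge dh=0$, and
\begin{equation}\label{eq:E}
D^2h(Ty,z)-d\sigma(y)\,dh(z)\quad\text{is symmetric in }y,z .
\end{equation}
Moreover, either $K$ has rank $2$, or $n=3$ and $K$ has rank $4$.
\end{lemma}

\begin{proof}
The form $C(u,y,z)=\la(D_uR)y,z\ra$ is totally symmetric. Differentiating $RT=T^*R$ and using \eqref{eq:sphere} and \eqref{eq:dersphere}, we get
\begin{multline}\label{eq:C}
C(u,Ty,z)-C(u,y,Tz)=\la u,z\ra dh(y)-\la u,y\ra dh(z)\\
+\la b,y\ra\la Ru,z\ra-\la b,z\ra\la Ru,y\ra .
\end{multline}
Replace $u$ by $Tu$ and sum cyclically over $u,y,z$. The left side cancels, and so do the terms containing $b$, because $RT$ is symmetric. What remains is $\omega\wedge dh=0$.

Differentiating $Dh=-Ra$ gives $D_aR=-D^2h-R(T-\sigma)$. Insert this in \eqref{eq:C} with $u=a$. As $R(T-\sigma)T$ is symmetric, we obtain \eqref{eq:E}.

Since $dh\ne0$, the restriction of $\omega$ to $N^\perp$ has rank at most $2$. So $\omega\wedge\omega\wedge N=0$ for all $N\in U$, and for $n\ge4$ this implies $\omega\wedge\omega=0$.
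\end{proof}

Note that \eqref{eq:E} is linear in $L$ and holds trivially for $L=I$.

\begin{lemma}\label{lem:quad}
If $\Lambda$ is not scalar and the minimal polynomial of $L$ is quadratic, then $Dh$ is a non-zero multiple of $b$ on an open subset of $U$.
\end{lemma}

\begin{proof}
Let $L^2=\tau L-\delta I$ and $t=\tau-\sigma$. Then $Ta=ta$ and $T^*b=tb$. As $\sigma$ is not constant, on an open set neither $\sigma$ nor $t$ is an eigenvalue of $L$. There $b\neq0$, and every solution of $T^*y=ty$ is a multiple of $(L^*-t)^{-1}N$. By \eqref{eq:sphere}, $Dh=-Ra$ is such a solution.
\end{proof}

The next lemma exploits the inequality $h^2\le n\sigma$ outside $U$.

\begin{lemma}\label{lem:ray}
Let $N_0\in U$, and let $y$ be a real eigenvector of $L$ in the span of the vectors $L^jN_0$, $j\ge0$. After replacing $y$ by $-y$ if necessary, the following holds. Suppose that $h$ agrees near $N_0$ with a function $\Phi$ which is homogeneous of degree zero, is defined near the ray $\{N_0+sy:s\ge0\}$, and has a real analytic $2$-jet along it. Then $\Phi$ is bounded on the ray.
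\end{lemma}

\begin{proof}
Write $y=q(L)N_0$ for a real polynomial $q$. Then $q(L)y=\theta y$, and we choose the sign so that $\theta\ge0$. The curve $e^{sq(L)}N_0$, $s\ge0$, covers the ray. Its projection to $\Sp^n$ is an integral curve of $X=(q(L)N)^\top$.

Since $(L^{j+1}N)^\top=T(L^jN)^\top+\la L^jN,N\ra a$, we have $X=\sum c_jT^ja$ with $c_j$ polynomial in $N$. By \eqref{eq:sphere}, $RX=V$, where $V=-\sum c_j(T^*)^jD\Phi$. The Codazzi equation now gives
$$
D_XR=DV-R\,DX .
$$
This is a linear differential equation for $R$ whose coefficients are analytic along the whole integral curve. So $R$ extends analytically along it, as a real symmetric operator. The identities $\trace R^{-1}=\Phi$ and $\trace R^{-2}=\sigma$ persist wherever $\det R\ne0$. Hence $\Phi^2\le n\sigma$.
\end{proof}

We can now exclude the two possible ranks.

\begin{proposition}\label{prop:rank4}
The matrix $K$ cannot have rank $4$.
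\end{proposition}

\begin{proof}
Here $n=3$ and $K=k_1J_1+k_2J_2$, where $J_1,J_2$ are the rotations by $\pi/2$ in two orthogonal planes and $k=k_1k_2\ne0$. The matrix $\hat K=k_2J_1+k_1J_2$ satisfies $K\hat K=\hat KK=-kI$. So the Killing field $X=\hat KN$ spans the kernel of $\omega|_{N^\perp}$, and Lemma \ref{lem:linear} gives $X(h)=0$.

Consequently, on a smaller $U$, \eqref{eq:E} holds for $e^{-s\hat K}Le^{s\hat K}$ when $s$ is small. By linearity and analyticity in $s$, it holds for all $s$, and so for the mean value $\Lambda_0+K$ of these matrices. The symmetric matrix $\Lambda_0$ commutes with $\hat K$. Therefore $X'=\Lambda_0\hat KN$ is a Killing field.

For the matrix $\Lambda_0+K$ we have $TX=X'$ and $X(\sigma)=0$, so \eqref{eq:E} with $y=X$ says that $D^2h(X',z)=D^2h(X,Tz)$. Now
\begin{align*}
D^2h(X',z)&=z(X'h)-\la Dh,\Lambda_0\hat Kz\ra,\\
D^2h(X,Tz)&=-\la Dh,\hat K(\Lambda_0+K)z\ra .
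\end{align*}
Hence $z(X'h)=k\,z(h)$ for all $z$. Thus, for some constant $c$,
\begin{equation}\label{eq:exp}
X'(h)=k(h-c).
\end{equation}

If $\Lambda$ is scalar, $X'$ is a multiple of $X$, and \eqref{eq:exp} makes $h$ constant. So $\Lambda$ is not scalar. If the minimal polynomial of $L$ is quadratic, Lemma \ref{lem:quad} gives $0=\la X,b\ra=\la\Lambda\hat KN,N\ra-k$ on an open set. This is impossible, as $\trace(\Lambda\hat K)=0$.

Otherwise we can choose $N_0\in U$ with $h(N_0)\ne c$ at which $a$ and $Ta$ are independent. By \eqref{eq:sphere},
$$
A(Dh)=-a,\qquad A(T^*Dh)=-Ta,\qquad\trace A=h .
$$
These equations determine the symmetric $3\times3$ operator $A$ as a real rational function of $N$, $h$ and $Dh$. Along $N(s)=e^{s\Lambda_0\hat K}N_0$, equation \eqref{eq:exp} gives
$$
h=c+e^{ks}(h(N_0)-c),\qquad Dh=e^{ks}e^{s\Lambda_0\hat K}Dh(N_0).
$$
With these expressions $A$ extends meromorphically to all $s\in\R$. It remains real and symmetric, with $\trace A=h$ and $\trace A^2=\sigma$. So $h^2\le3\sigma$ for all $s$, although $h$ is unbounded.
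\end{proof}

\begin{proposition}\label{prop:rank2}
If $K$ has rank $2$ and image $P$, then $L=L_P\oplus\lambda I$ on $P\oplus P^\perp$.
\end{proposition}

\begin{proof}
Let $e_1,e_2$ be an orthonormal basis of $P$ with $Ke_1=ke_2$, and write $N=\xi+\eta$ as before. By Lemma \ref{lem:linear}, locally $h=h(\xi_1,\xi_2)$. Denote its partial derivatives by $h_j$, put $H=(h_{ij})$, and let $m=m_1e_1+m_2e_2$, where
$$
m_j=2h_j+\sum_i\xi_ih_{ij}=\partial_j\Big(h+\sum_i\xi_ih_i\Big).
$$
We may assume that $m$ vanishes either identically or nowhere.

We have $D^2h=H-(\sum\xi_ih_i)I$ on $N^\perp$, as well as $Ty=Ly-\la b,y\ra N$. Hence \eqref{eq:E} says that $\Omega\wedge N=0$, where
\begin{gather*}
\Omega=Z_1\wedge e_1+Z_2\wedge e_2+k\phi\,e_1\wedge e_2,\qquad Z_j=\Lambda(He_j-m_jN),\\
\phi=\trace H-\la H\xi,\xi\ra-2\sum\xi_ih_i .
\end{gather*}
Let $B:P^\perp\to P$ and $\Lambda':P^\perp\to P^\perp$ be the blocks of $\Lambda$. It follows that the $P^\perp$-component $B^*(He_j-m_j\xi)-m_j\Lambda'\eta$ of $Z_j$ is parallel to $\eta$. For fixed $\xi$ this holds on an open subset of a sphere in $P^\perp$ of dimension $n-2\ge1$, hence on the whole sphere. Comparing $\eta$ and $-\eta$, we get
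\begin{equation}\label{eq:R1}
B^*(He_j-m_j\xi)=0,\qquad\text{and $\Lambda'$ is scalar if $m\ne0$.}
\end{equation}
We must prove that $B=0$ and $\Lambda'$ is scalar.

Suppose that $B=0$ and $\Lambda'$ is not scalar. Then $m=0$, so $h=c+g(\xi)$ with $g\ne0$ homogeneous of degree $-1$. If the minimal polynomial of $L$ were quadratic, Lemmas \ref{lem:linear} and \ref{lem:quad} would give $e_1\wedge e_2\wedge L^*N\wedge N=0$. Then $\Lambda'\eta$ would be parallel to $\eta$ and $\Lambda'$ would be scalar. So, for generic $N_0$, the vectors $L^jN_0$ span a space of dimension at least $3$. This space meets the invariant subspace $P^\perp$, on which $L$ is self-adjoint, and therefore contains an eigenvector $y\in P^\perp$. The function $\Phi=c+|N|g(\xi)$ is unbounded on the ray $N_0+sy$, along which $\xi$ is constant. This contradicts Lemma \ref{lem:ray}.

Suppose now that $B\ne0$. We claim that the image of $B$ is a line containing $m$. If $m=0$, then $B^*H=0$ by \eqref{eq:R1}, while $H\neq0$ because $h$ is not constant. So the claim holds. If $m\ne0$, then $\Lambda'=\lambda I$, and in $\Omega$ we may replace $\Lambda$ by $\Lambda-\lambda I$. Then $Z_j\in P$, so $\Omega$ is a multiple of $e_1\wedge e_2$ and must vanish. For fixed $\xi$, its only term depending on $\eta$ is $-B\eta\wedge m$. This term must be zero, which proves the claim.

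Rotate the basis of $P$ so that the image of $B$ is $\R e_1$, and assume that $\xi_2\neq0$ on $U$. Then $m_2=0$, and \eqref{eq:R1} gives $h_{12}=0$ and $h_{11}=m_1\xi_1$. Integrating,
$$
h=c_0+c_1\artanh\xi_1+\frac{c_2}{\xi_2},\qquad m_1=\frac{2c_1}{(1-\xi_1^2)^2},\qquad\phi=h_{22}=\frac{2c_2}{\xi_2^3}.
$$
The equation $\Omega\wedge N=0$ reduces to
$$
m_1\xi_2(\Lambda_{22}-\lambda)+h_{22}(\Lambda_{12}+k)=0,
$$
the first term being absent if $m=0$. Only the first term can depend on $\xi_1$, so both terms vanish.

If $c_2\ne0$, then $\Lambda_{12}+k=0$, which means that $L^*e_2=\Lambda_{22}e_2$. Thus $e_2^\perp$ is $L$-invariant, and $L$ is self-adjoint on it. The span of the $L^jN_0$ has dimension at least $2$, so it contains an eigenvector $y\in e_2^\perp$. Consider
$$
\Phi=c_0+c_1\artanh(N_1/|N|)+c_2|N|/N_2
$$
on the ray $N_0+sy$. The last term grows linearly and the second at most logarithmically. This contradicts Lemma \ref{lem:ray}.

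If $c_2=0$, then $c_1\ne0$ and $\Lambda_{22}=\lambda$. Hence $L=\lambda I+e_1\otimes\alpha+\beta\otimes e_1$ for some vectors $\alpha,\beta$. We return to the induced metric of the hypersurface. The equation $\grad h=a$ gives $Ae_1^\top=-(1-N_1^2)a/c_1$, a polynomial in $N$. By \eqref{eq:main},
$$
\Delta h=\frac{c_1\la LN,e_1\ra}{1-N_1^2}-\frac{2c_1N_1|Ae_1^\top|^2}{(1-N_1^2)^2},
$$
whereas \eqref{eq:der} gives
$$
\Delta h=\trace(TA)-\sigma h=(\lambda-\sigma)h+\la Ae_1^\top,\alpha+\beta\ra .
$$
Since $B\neq0$, the polynomial $\sigma-\lambda$ does not vanish identically on $\Sp^n$. So $h=c_0+c_1\artanh N_1$ is a rational function of $N$, which is false.
\end{proof}

\section{The classification results}

Putting together the previous sections, we obtain the announced characterization.

\begin{theorem}\label{th:main}
Let $M^n$ be a connected oriented hypersurface of $\R^{n+1}$ with Gauss map $N$. The following are equivalent:
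\begin{itemize}
\item[a)] $\Delta N=LN$ for some real matrix $L$;
\item[b)] $\Delta N=\lambda N$ for some $\lambda\in\R$;
\item[c)] $M$ has constant mean curvature and constant scalar curvature.
\end{itemize}
In this case $\lambda=|A|^2$, and every matrix as in {\rm a)} acts as $\lambda I$ on the linear span of $N(M)$.
\end{theorem}

\begin{proof}
The scalar curvature is $h^2-|A|^2$, so b) and c) are equivalent by \eqref{eq:system}. Clearly b) implies a).

Assume a), and suppose that $a\ne0$ at some point. By Proposition \ref{prop:red} there is a nondegenerate exceptional hypersurface. Its dimension is at least $2$ by Lemma \ref{lem:curve}, and its matrix is not symmetric by Theorem \ref{th:sym}. By Theorem \ref{th:plane} its dimension is at least $3$. Lemma \ref{lem:linear} and Propositions \ref{prop:rank4} and \ref{prop:rank2} then show that the matrix has the form $L_P\oplus\lambda I$. This contradicts Theorem \ref{th:plane}.

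Therefore $a=0$ on $M$, that is, $LN=\sigma N$. The continuous function $\sigma$ takes values in the spectrum of $L$, so it is constant.
\end{proof}

By a {\it generalized cylinder} we mean $\Sp^p(r)\times\R^{n-p}$, $1\le p\le n$, or a hyperplane.

\begin{corollary}
Let $M^n$ be a connected hypersurface of $\R^{n+1}$ with coordinate finite type Gauss map.
\begin{itemize}
\item[a)] If $M$ has at most two distinct principal curvatures, it is an open part of a generalized cylinder. In particular, for $n=2$ it is an open part of a plane, a sphere or a circular cylinder.
\item[b)] If $M$ is compact and $n\ge2$, it is a round sphere.
\item[c)] If $n=3$ and $M$ is complete and not minimal, it is a generalized cylinder.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{th:main}, $h$ and $|A|^2$ are constant. In case a) this leaves finitely many possibilities for the principal curvatures, so they are constant. The claim follows from the classical classification of Euclidean hypersurfaces with constant principal curvatures.

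Part b) reduces to a result of \cite{CP}, whose proof is short. With $\gamma=\la x,N\ra$, integration of $\Delta|x|^2$ and $\Delta\gamma$ gives $\int(n+h\gamma)=0$ and $\int(h+|A|^2\gamma)=0$. Hence $h^2=n|A|^2$ and $M$ is totally umbilical.

Part c) follows from the theorem of Q-M.~Cheng and Q-R.~Wan \cite{CW} that a complete hypersurface of $\R^4$ with non-zero constant mean curvature and constant scalar curvature is a generalized cylinder.
\end{proof}

By Theorem \ref{th:main}, an explicit list in all dimensions no longer involves the matrix $L$. It depends only on the following Euclidean counterpart of Chern's conjecture, which is open in general (see \cite{GT,Nu} for partial results).

\smallskip
\noindent{\bf Conjecture:} {\it A hypersurface of $\R^{n+1}$ with constant mean curvature and constant scalar curvature is an open part of a generalized cylinder.}

\end{document}
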